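\documentclass[12pt]{amsart}
\usepackage{amssymb,esint,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\rA}{\mathrm A}
\newcommand{\sM}{\mathsf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Partially regular solutions of the stochastic LLG equation]
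{Partially Regular Weak Solutions of the Stochastic Landau-Lifshitz-Gilbert Equation in Every Dimension $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau-Lifshitz-Gilbert equation with multiplicative, possibly infinite-dimensional, noise on a bounded domain in $\R^d$, $d\ge3$. We construct weak martingale solutions that are H\"older continuous up to the boundary outside a closed set. The expected $d$-dimensional parabolic Hausdorff measure of this set can be made arbitrarily small. For $d=3$ the noise coefficient need only be bounded and of finite Dirichlet energy. Without noise the solutions are smooth outside the singular set, which solves the open problem of the existence of partially regular solutions in dimensions $d\ge5$.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

In the model of Landau, Lifshitz and Gilbert, the state of a ferromagnet occupying a region $D$ is a field of unit vectors $u:D\to\mathbb S^2$, which precesses around an effective field and relaxes towards it. If only the exchange energy is retained, the effective field is $\Delta u$. Thermal fluctuations enter the precession as a Stratonovich noise. This gives the stochastic Landau-Lifshitz-Gilbert (LLG) equation
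\begin{equation}\label{llg}
\left\{\begin{aligned}
du&=\big[\lambda_1u\times\Delta u-\lambda_2u\times(u\times\Delta u)\big]dt+\sum_{k\ge1}(u\times h_k)\circ dW_k,\\
\frac{\pa u}{\pa\mathbf n}&=0\ \text{ on }(0,\infty)\times\pa D,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
Here $D\subset\R^d$ is a bounded smooth domain with outer normal $\mathbf n$, $\lambda_1\in\R$, $\lambda_2>0$, $h_k:D\to\R^3$, and the $W_k$ are independent Brownian motions.

Brze\'zniak and Goldys \cite{BG} proved that \eqref{llg} has a weak martingale solution when $d=3$ and there is a single Lipschitz coefficient $h$. Their solution has finite energy and is H\"older continuous in time with values in $L^2$. Coefficients in $L^\infty\cap W^{1,3}$ and multidimensional noise were treated in \cite{BGJ,BL}; see also \cite{ABH}. For $\lambda_1=0$, Lasarzik, Metzger and Reiter \cite{LMR} recently obtained probabilistically strong solutions in a relaxed sense, with $|u|\le1$. None of these results shows that a three-dimensional solution is continuous at any point. In two dimensions, solutions that are regular away from isolated times were constructed by Hocquet \cite{Ho} for $\lambda_1=0$; see Goldys, Jiao and Melcher \cite{GJM} for the LLG equation. Partial regularity for stochastic fluid equations is studied in \cite{FR,DuW}.

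The deterministic theory is also incomplete. Smooth solutions can blow up \cite{DW}, and weak solutions need not be unique \cite{AS}. For the harmonic map flow, $\lambda_1=0$, Chen and Struwe \cite{CS} constructed in every dimension solutions whose singular set has locally finite $d$-dimensional parabolic measure. Their parabolic monotonicity formula and Bochner inequality are not available when $\lambda_1\ne0$. Moser \cite{Mo} and Liu \cite{Liu} proved partial regularity of solutions satisfying additional stability or stationarity conditions. The existence of partially regular solutions is due to Melcher \cite{Me} for $d=3$ and to Wang \cite{Wa} for $d\le4$; see also \cite{DLW}. These proofs use elliptic monotonicity on time slices, with $\pa_tu\in L^2$ as an error term, and this error is supercritical for $d\ge5$ \cite{LLW}. The case $d\ge5$ is recorded as open in \cite[Section 1.1]{WZZ}.

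\medskip\noindent
We prove partial regularity for \eqref{llg}, up to the boundary, in every dimension $d\ge3$. The main new ingredient is Theorem \ref{slice}. We do not try to show that the scaled energy of a time slice is small at every point. We show that the points where it is not small carry a superlinearly small amount of energy, and that this is enough for energy decay. The covering argument behind this goes back to Michael and Simon \cite{MS}, and its use here is analogous to Brakke's clearing-out lemma \cite{Br}. We combine it with the div-curl structure exploited by H\'elein \cite{He} and Evans \cite{Ev}. The penalisation follows \cite{CS,AS,Me,Wa}. To make the singular set small we restart the approximation whenever it has accumulated an energy defect, a device familiar from dissipative solutions of the Euler equations \cite{BFH}.

\medskip\noindent
Section 2 states the results. Section 3 introduces the approximations and proves global and local energy estimates. In Section 4 we construct the solution. Section 5 contains the inequality on time slices, and Section 6 completes the proof. Known facts that we use are gathered in the Appendices.

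\medskip\noindent
We write $\LL^q=L^q(D;\R^3)$, $\HH^k=W^{k,2}(D;\R^3)$ and $E(v)=\frac12\|\nabla v\|_{\LL^2}^2$. The operator $\rA$ is $-\Delta$ with the Neumann condition. For $z=(t,x)$ let $P_r(z)=(t-r^2,t+r^2)\times B_r(x)$. The Hausdorff measure $\cP^d$ and the local H\"older classes $C^\alpha_{\rm par}$ refer to the metric $\max(|t-t'|^{1/2},|x-x'|)$. The mean of $v$ over a set $B$ is $v_B$. Repeated spatial indices are summed.

\section{Definition of a solution and the main results}

We regard $h=(h_k)$ as a function with values in $\ell^2=\ell^2(\mathbb N;\R^3)$ and assume
\begin{equation}\label{hyp}
h\in L^\infty(D;\ell^2)\cap W^{1,p}(D;\ell^2),\qquad 2\le p<\infty,\quad p>d/2 .
\end{equation}
Put $\alpha_0=\min(1,2-d/p)$. For $v\in\HH^1\cap\LL^\infty$ and $Y\in\LL^2$, the equality $v\times\Delta v=Y$ means
\begin{equation}\label{green}
\int_DY\cdot\vp=-\int_D(v\times\pa_iv)\cdot\pa_i\vp\qquad\text{for all }\vp\in\HH^1 .
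\end{equation}
This includes the boundary condition.

\begin{definition}
A weak martingale solution of \eqref{llg} consists of a filtered probability space satisfying the usual conditions, a cylindrical Wiener process $W=(W_k)$ on it, and a continuous adapted $\LL^2$-valued process $u$ such that almost surely:\\
(a) $|u(t)|=1$ a.e.\ in $D$ for every $t$;\\
(b) $u\in L^\infty(0,T;\HH^1)$ and $u\times\Delta u\in L^2(0,T;\LL^2)$ for every $T$;\\
(c) for every $t$, in $\LL^2$,
\[
u(t)=u_0+\int_0^t\big[\lambda_1u\times\Delta u-\lambda_2u\times(u\times\Delta u)\big]ds+Z(t),
\]
where
\[
Z(t)=\sum_k\int_0^tu\times h_k\,dW_k+\frac12\sum_k\int_0^t(u\times h_k)\times h_k\,ds .
\]
\end{definition}

\begin{theorem}\label{main}
Let $d\ge3$, assume \eqref{hyp}, and let $u_0\in\HH^1$ with $|u_0|=1$ a.e. For every $\delta>0$ there exist a weak martingale solution of \eqref{llg} and, for almost every $\omega$, a relatively closed set $\Sigma\subset(0,\infty)\times\overline D$, with complement $\mathcal R$, such that the following hold.

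\noindent(a) For all $T,q<\infty$ and $\sigma<\frac12$ we have $u\in C^\sigma([0,T];\LL^2)$ a.s.\ and
\[
\E\Big(\sup_{t\le T}E(u(t))+\int_0^T\|u\times\Delta u\|_{\LL^2}^2\,dt\Big)^q<\infty .
\]
(b) $u\in C^\alpha_{\rm par}(\mathcal R)$ for every $\alpha<\alpha_0$.

\noindent(c) $\cP^d(\Sigma)$ is bounded by a random variable with expectation at most $\delta$. The sections $\Sigma_t=\{x:(t,x)\in\Sigma\}$ satisfy $\sup_{0<t<T}\mathcal H^{d-2}(\Sigma_t)<\infty$ for every $T$, a.s.

\noindent(d) If $p>d$, then $\nabla u\in C^\gamma_{\rm par}(\mathcal R)$ for every $\gamma<1-d/p$, and $\pa u/\pa\mathbf n=0$ at every point of $\mathcal R$ on the lateral boundary.

\noindent(e) If $p>d$ and $h\in C^\infty(D;\ell^2)$, then all spatial derivatives of $u$ exist and are continuous on $\mathcal R\cap((0,\infty)\times D)$. If $h=0$, then $u\in C^\infty(\mathcal R)$.
\end{theorem}

For $d=3$ one may take $p=2$. Under the hypothesis of \cite{BG}, parts (b) and (d) hold with all exponents below $1$. Taking $h=0$ and fixing a suitable $\omega$ gives the deterministic statement.

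\begin{corollary}
Let $d\ge3$, $\lambda_1\in\R$, $\lambda_2>0$ and $\delta>0$. For every $u_0\in W^{1,2}(D;\mathbb S^2)$ the LLG equation with the Neumann condition has a global weak solution that is smooth on $(0,\infty)\times\overline D$ outside a relatively closed set $\Sigma$ with $\cP^d(\Sigma)\le\delta$.
\end{corollary}

\begin{remark}
The solution may depend on $\delta$. We do not prove that $\cP^d(\Sigma)=0$ can be achieved, and we make no claim about uniqueness or about adaptedness to the filtration of $W$.
\end{remark}

Unless stated otherwise, $C$ denotes a deterministic constant depending only on $D$, $\lambda_1$, $\lambda_2$, $p$ and $h$.

\section{Ginzburg-Landau approximation}

In this section and in Section \ref{onestep}, time runs over $[0,1]$. The initial datum is an $\HH^1$-valued random variable $v_0$ with $|v_0|=1$ and with all moments finite. We carry along a random variable $\xi$ with values in a Polish space, which will later record the past. The pair $(v_0,\xi)$ has a prescribed law and is $\mathcal F_0$-measurable.

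By extension, mollification and truncation, choose smooth $h^n$ with finitely many non-zero components, bounded in the space \eqref{hyp} and converging to $h$ in $L^2(D;\ell^2)$. With $\eps=1/n$ put
\[
H_n=\Delta u_n+\frac{1-|u_n|^2}{\eps^2}u_n,\qquad
e_n=\frac12|\nabla u_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2},\qquad E_n(t)=\int_De_n(t),
\]
and consider
\begin{equation}\label{gl}
du_n=b_n\,dt+\sum_k(u_n\times h^n_k)\circ dW_k,\qquad b_n=\lambda_2H_n+\lambda_1u_n\times H_n,\qquad u_n(0)=v_0 .
\end{equation}

\begin{lemma}
Equation \eqref{gl} has a martingale solution with paths in $C([0,1];\HH^1)\cap L^2(0,1;D(\rA))$ such that
\begin{equation}\label{modulus}
|u_n|\le1,\qquad \pa_t|u_n|^2=2\lambda_2\,u_n\cdot H_n .
\end{equation}
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball, and replace the drift by
\[
\lambda_2\Delta v+\vartheta(v)\big[\lambda_1v\times\Delta v+\lambda_2\eps^{-2}(1-|v|^2)v\big].
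\]
Project the It\^o form of this equation by the spectral projections $\pi_N$ of $\rA$. The cross product is orthogonal to $v$ and to $\Delta v$, the last term is bounded, and the noise coefficients are bounded linear maps on $\HH^1$. The It\^o formula and the Burkholder-Davis-Gundy (BDG) inequality therefore bound all moments of
$\sup_t\|v_N\|_{\HH^1}^2+\int_0^1\|\Delta v_N\|^2_{\LL^2}\,dt$
for the Galerkin solutions $v_N$, uniformly in $N$. The equation then bounds their moments in $C^{1/4}([0,1];\LL^2)$, so their laws are tight on $C([0,1];\LL^2)$. The drift is affine in $\Delta v$, with bounded continuous coefficients. Hence it converges weakly in $L^2$ along a Skorohod representation, and the limit is a martingale solution by the argument recalled in Proposition \ref{step}. It is continuous in $\HH^1$ by the It\^o formula for the triple $D(\rA)\subset\HH^1\subset\LL^2$.

Apply the It\^o formula to $\int\vp|v|^2$, $\vp\in L^\infty(D)$. The noise and the cross product drop out, and
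\[
\pa_t|v|^2=2\lambda_2v\cdot\big(\Delta v+\vartheta(v)\eps^{-2}(1-|v|^2)v\big).
\]
The function $F(v)=(|v|-1)_+^2$ is a $C^1$ Lipschitz function of $|v|^2$, and $F'$ is Lipschitz and monotone. Thus $\frac d{dt}\int F(v)\le\lambda_2\int F'(v)\cdot\Delta v\le0$. It follows that $|v|\le1$, so the cut-off is inactive.
\end{proof}

\begin{lemma}\label{energy}
For $\chi\in C^1([0,1]\times\overline D)$,
\begin{equation}\label{ito}
\begin{aligned}
d\int_D\chi e_n={}&\int_D\big(e_n\pa_t\chi-\lambda_2\chi|H_n|^2-\pa_i\chi\,\pa_iu_n\cdot b_n+\chi\Gamma_n\big)\,dx\,dt\\
&+\sum_k\int_D\chi\,\pa_iu_n\cdot(u_n\times\pa_ih^n_k)\,dx\,dW_k,
\end{aligned}
\end{equation}
where $|\Gamma_n|\le C(e_n+|\nabla h^n|^2)$. All moments of
$\mathcal E_n=\sup_tE_n(t)+\int_0^1\|H_n\|_{\LL^2}^2\,dt$
are bounded uniformly in $n$. For a constant $c\ge0$ independent of $n$ and $v_0$,
\begin{equation}\label{mean}
1+\E E_n(t)\le e^{ct}\big(1+\E E(v_0)\big).
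\end{equation}
\end{lemma}

\begin{proof}
Apply the It\^o formula to $\frac12\int\chi|\nabla\pi_Nu_n|^2$ and integrate by parts in the term containing $b_n$. Then let $N\to\infty$, using that $\pi_N\to I$ strongly in $\LL^2$, $\HH^1$ and $D(\rA)$. Differentiate the potential part of $e_n$ by \eqref{modulus}. Since $H_n\cdot b_n=\lambda_2|H_n|^2$, we get \eqref{ito} with
\[
2\Gamma_n=\sum_k\Big(|\nabla(u_n\times h_k^n)|^2+\pa_iu_n\cdot\pa_i\big((u_n\times h^n_k)\times h^n_k\big)\Big).
\]
The terms quadratic in $\nabla u_n$ cancel, so $|\Gamma_n|\le C(|\nabla h^n|^2+|h^n||\nabla h^n||\nabla u_n|)$. For $\chi=1$ we obtain
\[
dE_n+\lambda_2\|H_n\|^2_{\LL^2}\,dt\le c(1+E_n)\,dt+dM,\qquad d\langle M\rangle\le CE_n\,dt,\qquad E_n(0)=E(v_0).
\]
The remaining claims follow from the BDG and Gronwall inequalities.
\end{proof}

To treat interior and boundary points together we use reflection. Cover $\overline D$ by finitely many relatively open sets $\Phi(U)$, where $U\subset\R^d$ is a ball centred at $0$ of radius at most $1$. The map $\Phi$ is either a translation or
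\[
\Phi(y',y_d)=\psi(y')-|y_d|\,\mathbf n(\psi(y')),
\]
with $\psi$ a parametrisation of $\pa D$. We call these maps charts. In a boundary chart the pulled back metric $g$ is even in $y_d$ and Lipschitz, with $g_{dd}=1$ and $g_{id}=0$ for $i<d$. Put $\rho=\sqrt{\det g}$ and $a=\rho g^{-1}$. There is $L\ge1$ such that in all charts
\begin{equation}\label{coef}
a=a^{\mathsf T},\qquad L^{-1}I\le a\le LI,\qquad L^{-1}\le\rho\le L,\qquad |\nabla a|+|\nabla\rho|\le L .
\end{equation}
If $v\in D(\rA)$, then $v\circ\Phi\in W^{2,2}(U)$. In a chart we write $v$ for $v\circ\Phi$, and we include the factor $\rho$ in the energy density. Thus $e_n=e_\eps(u_n)$ and $f_n:=\rho H_n=f_\eps(u_n)$, where
\begin{equation}\label{ef}
e_\eps(v)=\frac12a^{ij}\pa_iv\cdot\pa_jv+\frac{\rho(1-|v|^2)^2}{4\eps^2},\qquad
f_\eps(v)=\pa_i(a^{ij}\pa_jv)+\frac{\rho(1-|v|^2)}{\eps^2}v .
\end{equation}
A test function $\vp$ in a boundary chart defines a test function $\Phi_*\vp$ on $\overline D$, whose value at $\Phi(y)$ is $\vp(y',y_d)+\vp(y',-y_d)$. In this way \eqref{green} and \eqref{ito} transfer to $U$, with the metric $g$.

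\begin{proposition}\label{local}
There is a tight sequence of random variables $K_n$ such that the following holds almost surely in every chart. Let $\tau\in(0,1]$, and replace $e_n,f_n$ by zero at times outside $[0,\tau]$. Then for all $z=(t,y)$ and $r$ with $B_{24r}(y)\subset U$,
\begin{equation}\label{lei}
\begin{aligned}
\sup_{|t'-t|<4r^2}\int_{B_{2r}(y)}e_n(t')+\int_{P_{2r}(z)}|f_n|^2
\le{}&\frac C{r^2}\int_{P_{24r}(z)}e_n+K_nr^{d-2+2\alpha_0}|\log r|\\
&+C\,\mathbf 1_{\{|t|<(24r)^2\}}\int_{B_{24r}(y)}e_n(0).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $s=2^{-j}$, $j\ge1$, and $\ell=s^{d-2+2\alpha_0}$. Consider the points $z'=(t',y')$ of the lattice $\frac{s^2}4\mathbb Z\times\frac{s}{2\sqrt d}\mathbb Z^d$ with $B_{2s}(y')\subset U$. At most $Cs^{-d-2}$ of the cylinders $P_{2s}(z')$ meet $[0,1]\times U$. For each of them use \eqref{ito} with $\chi=\zeta^2$, where $\zeta$ is a standard cut-off between $P_s(z')$ and $P_{2s}(z')$. Let $M$ be the martingale term. H\"older's inequality gives $\int_{B_{2s}(y')}|\nabla h^n|^2\le C\ell s^{-2}$. Hence
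\[
\langle M\rangle_\tau\le C\ell s^{-2}\int_{P_{2s}(z')}e_n ,
\]
where, by our convention, only times in $[0,\tau]$ contribute.

Let $K_n'$ be the supremum of $(j\ell)^{-1}\big(M_\sigma-\langle M\rangle_\sigma/(2\ell)\big)$ over $\sigma\in[0,1]$, all $j$ and $z'$, and all charts. By (A4),
\[
\mathbb P(K_n'>x)\le C\sum_{j\ge1}2^{j(d+2)}e^{-jx},
\]
so $(K'_n)$ is tight. The flux term in \eqref{ito} is at most half of the dissipation plus $Cs^{-2}e_n$. Therefore
\[
\sup_{0\le\sigma\le\tau}\int_U\chi e_n(\sigma)+\int_0^\tau\!\!\int_U\chi|f_n|^2
\le C\int_U\chi e_n(0)+\frac C{s^2}\int_{P_{2s}(z')}e_n+C(1+jK'_n)\ell .
\]
Given $z$ and $r$, take $s\in[4r,8r)$ and a nearest lattice point $z'$. Then $P_{2r}(z)\subset P_s(z')$ and $P_{2s}(z')\subset P_{24r}(z)$. This gives \eqref{lei} with $K_n=C(1+K_n')$.
\end{proof}

\section{Tightness and the construction of the solution}

\subsection{Passage to the limit}\label{onestep}

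\begin{proposition}\label{step}
Along a subsequence, there are copies of $(u_n,\mathcal E_n,K_n)$ on one probability space, which also carries $(v_0,\xi)$ and a weak martingale solution $(u,W)$ on $[0,1]$ starting from $v_0$. The variable $\xi$ is $\mathcal F_0$-measurable, and the moment bounds of Theorem \ref{main}(a) hold on $[0,1]$. Almost surely $\sup_n(\mathcal E_n+K_n)<\infty$ and
\begin{gather*}
u_n\to u\ \text{ in }C([0,1];\LL^2),\qquad u_n(0)\to v_0\ \text{ in }\HH^1,\\
H_n\rightharpoonup H:=-u\times(u\times\Delta u)\ \text{ in }L^2(0,1;\LL^2).
\end{gather*}
\end{proposition}

\begin{proof}
By Lemma \ref{energy} and \eqref{gl}, the $u_n$ are bounded in probability in $L^\infty(0,1;\HH^1)\cap C^{1/4}([0,1];\LL^2)$. So the laws of $(v_0,\xi,u_n,W,\mathcal E_n,K_n)$ are tight, with $u_n$ considered in $C([0,1];\LL^2)$. The Skorohod theorem gives almost surely convergent copies; we denote the copies of $W$ by $W^n$. The pathwise properties \eqref{modulus} and \eqref{lei} are preserved.

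Fix $\omega$. As $\mathcal E_n$ is bounded, $|u|=1$. Let $H$ be a weak limit point of $H_n$. We have $u_n\times H_n=u_n\times\Delta u_n$ and $u_n\times\nabla u_n\rightharpoonup u\times\nabla u$, so $u\times H=u\times\Delta u$. Letting $n\to\infty$ in \eqref{modulus} gives $u\cdot H=0$. This identifies $H$, and so $b_n\rightharpoonup b:=\lambda_2H+\lambda_1u\times H$, the drift of \eqref{llg}. The moment bounds follow from lower semicontinuity and Fatou's lemma.

We identify the stochastic integral as in \cite{BO}. For $\vp\in\LL^2$ let $g^n_k=\langle u_n\times h_k^n,\vp\rangle$ and
\[
M^n(t)=\Big\langle u_n(t)-u_n(0)-\int_0^t\Big(b_n+\frac12\sum_k(u_n\times h_k^n)\times h_k^n\Big)ds,\ \vp\Big\rangle .
\]
The processes $M^n$, $(M^n)^2-\int\sum_k(g_k^n)^2ds$ and $M^nW^n_k-\int g_k^n\,ds$ are martingales for the filtration generated by the $n$-th copy of $(\xi,u_n,W)$. They converge almost surely at each time. Their moments are bounded, because $\sum_k(g_k^n)^2\le C\|\vp\|^2_{\LL^2}$. Hence their limits are martingales, and $W$ is a Wiener process, for the augmented filtration of $(\xi,u,W)$. It follows that $\lim_nM^n-\sum_k\int\langle u\times h_k,\vp\rangle\,dW_k$ has zero quadratic variation.
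\end{proof}

\subsection{Restarting the approximation}

Fix $\delta'>0$. We choose deterministic times $0=t_0<t_1<\dots$ inductively. Suppose that the solution has been constructed on $[0,t_j]$, where $k\le t_j<k+1$ with $k$ an integer. Apply Proposition \ref{step} with $v_0=u(t_j)$, letting $\xi$ be the collection of all random variables constructed so far. Call the resulting processes $u^{j}_n$ and $u^j$, and let $E_n^j$ be the energy of $u_n^j$. The function
\[
g(s)=\limsup_n\E E^j_n(s)-\E E(u^j(s)),\qquad s\in[0,1],
\]
is bounded, measurable and non-negative.

If $g\le2^{-k}\delta'$ on $(0,k+1-t_j]$, let $\tau=k+1-t_j$. Otherwise choose $\tau$ in this interval with $g(\tau)>2^{-k}\delta'$, close to the infimum of such times. In both cases we can ensure that
\[
\int_0^\tau g\le2^{-k}\delta'\tau+2^{-j}\delta' .
\]
Put $t_{j+1}=t_j+\tau$ and $u(t_j+s)=u^j(s)$ for $s\le\tau$, and extend $W$ by the new increments.

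By \eqref{mean}, the positive numbers $y_j=e^{-ct_j}(1+\E E(u(t_j)))$ satisfy $y_{j+1}\le y_j-e^{-ct_{j+1}}g(\tau)$. So the second case occurs only finitely often for each $k$, and $t_j\to\infty$. The successive laws are consistent, and the Kolmogorov extension theorem places all the variables on one probability space. With the augmented filtration of $(u,W)$ we obtain a weak martingale solution on $[0,\infty)$ satisfying the moment bounds in Theorem \ref{main}(a). Define
\[
\cD_j=\liminf_n\int_0^{t_{j+1}-t_j}\big(E_n^j(s)-E(u^j(s))\big)ds\ge0,\qquad\cD=\sum_j\cD_j .
\]
Fatou's lemma and \eqref{mean} give $\E\cD_j\le\int_0^\tau g$. Thus
\begin{equation}\label{defect}
\E\cD\le4\delta' .
\end{equation}

Since $u$ and $h$ are bounded, the BDG inequality gives $\E|Z(t,x)-Z(s,x)|^q\le C_{q,T}|t-s|^{q/2}$ for a.e.\ $x$. By Kolmogorov's criterion, almost surely
\begin{equation}\label{Z}
Z\in C^\sigma([0,T];\LL^q)\qquad\text{for all }\sigma<\tfrac12,\ q<\infty,\ T<\infty .
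\end{equation}
This completes the proof of part (a).

\subsection{Pathwise properties}

From now on $\omega$ is fixed in a set of full probability. For each $j$ pass to a subsequence along which the lower limit defining $\cD_j$ is a limit. Concatenate the approximations, and call the result $u_n$, $e_n$, $f_n$ again. The parameter $\eps$ is now a step function of time that tends to zero locally uniformly. Along a further subsequence, $e_n\,dy\,dt$ converges in every chart to a Radon measure $\mu$ on $(0,\infty)\times U$. We have
\begin{equation}\label{mu}
\mu=\tfrac12a^{ij}\pa_iu\cdot\pa_ju\,dy\,dt+\mu',\qquad\mu'\ge0,\qquad\mu'((0,\infty)\times U)\le2\cD .
\end{equation}
Indeed, for a test function $0\le\vp\le1$, apply lower semicontinuity of the Dirichlet integral with the weights $\Phi_*\vp$ and $2-\Phi_*\vp$. The bounds on $\mathcal E_n$ also give
\begin{equation}\label{strip}
\mu(I\times U)\le C(\omega,T)\,|I|\qquad\text{for open intervals }I\subset(0,T).
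\end{equation}

Put $\sM(u)w=\lambda_2w+\lambda_1u\times w$. Replacing $\vp$ by $u\times\vp$ in \eqref{green}, with $\vp\in\HH^1\cap\LL^\infty$, shows that $H=\Delta u+|\nabla u|^2u$ weakly, with the Neumann condition. Hence in a chart
\begin{equation}\label{eq}
\rho\,\pa_t(u-Z)=\rho b=\pa_i\big(a^{ij}\sM(u)\pa_ju\big)+\lambda_2(a^{ij}\pa_iu\cdot\pa_ju)\,u .
\end{equation}

Let $\Lambda=300$, and fix $T<\infty$ and $0<\beta<\alpha_0$. Choose $r_0>0$ such that $2r_0^2<t_{j+1}-t_j$ whenever $t_j<T$. Call $P_r(z)$ \emph{admissible} if $r\le r_0$ and $P_r(z)\subset(0,T)\times U$. Put
\[
\Theta(z,r)=r^{-d}\mu(P_r(z)),\qquad\Psi(z,r)=\Theta(z,r)+Kr^{2\beta}.
\]

\begin{lemma}
There is $K=K(\omega,T,\beta)$ with the following properties. If $P_r(z)$ is admissible, $z=(t,y)$, then
\begin{equation}\label{p1}
\fint_{P_r(z)}|Z-Z(t)|^2\le Kr^{2\beta}.
\end{equation}
If $P_{\Lambda r}(z)$ is admissible, then
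\begin{gather}
\limsup_n\,r^{2-d}\Big(\sup_{|t'-t|<4r^2}\int_{B_{2r}(y)}e_n(t')+\int_{P_{2r}(z)}|f_n|^2\Big)\le C\Psi(z,\Lambda r),\label{p2}\\
r^{2-d}\int_{P_r(z)}|\pa_t(u-Z)|^2+\fint_{P_r(z)}|u-u_{P_r(z)}|^2\le C\Psi(z,\Lambda r).\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{p1} follows from \eqref{Z} with $2\sigma-d/q\ge\beta$.

For \eqref{p2}, add the inequalities \eqref{lei} for the at most two time intervals involved. An initial term appears only if $|t-t_j|<(24r)^2$ for some $j\ge1$. It converges to a multiple of the energy of $u(t_j)$ in $B_{24r}(y)$. By lower semicontinuity, this energy is at most the lower limit of the energies in the same ball of the preceding approximations $u_n^{j-1}$ at their final time. These are bounded by \eqref{lei} on $[t_{j-1},t_j]$, with $12r$ in place of $r$. That inequality involves $P_{288r}(z)$ and, by the choice of $r_0$, has no initial term. Finally, $\limsup_n\int_{P_{288r}(z)}e_n\le\mu(P_{\Lambda r}(z))$.

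The first term in \eqref{p3} is bounded by \eqref{p2}, since $H_n\rightharpoonup H$. For the second, use the Poincar\'e inequality in space and \eqref{mu}, and control the oscillation in time of the spatial mean by the first term and \eqref{p1}.
\end{proof}

\section{An inequality on time slices}

This section is deterministic, and its constants depend only on $d$ and $L$.

\begin{theorem}\label{slice}
Let $d\ge3$, let $a,\rho$ satisfy \eqref{coef} on $B_2$, and let $0<\eps\le1$. Let $v\in W^{2,2}(B_2;\R^3)$ with $|v|\le1$. With $e=e_\eps(v)$ and $f=f_\eps(v)$ as in \eqref{ef}, put $\cN=\int_{B_2}(e+|f|^2)$. Then
\begin{equation}\label{key}
\int_{B_1}e\le C\Big(\cN^{1+\frac1{d+2}}+\eps\cN+\cN^{1/2}\|v-v_{B_2}\|_{L^2(B_2)}\Big).
\end{equation}
\end{theorem}

Put $\kappa=\cN^{1/(d+2)}$ and $N=2\sqrt L$. We may assume $0<\kappa<1/(8N^2)$, since otherwise \eqref{key} is trivial. Write $\bar v=v_{B_2}$ and $Y=\|v-\bar v\|_{L^2(B_2)}\le C\cN^{1/2}$. Let $\fm$ and $\nu$ be the measures with densities $e$ and $e+|f|^2$ on $B_2$, extended by zero. Define the open set
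\[
\cB=\{x\in B_{7/4}:\ r^{2-d}\fm(B_r(x))>\kappa^4\text{ for some }r>0\}.
\]
Since $\cN=\kappa^{d+2}$,
\begin{equation}\label{large}
r^{2-d}\fm(B_r(x))\le r^{2-d}\cN\le\kappa^4\qquad\text{for }r\ge\kappa,\ x\in\R^d .
\end{equation}

\begin{lemma}\label{bad}
$\fm(\cB)\le C\kappa\cN$.
\end{lemma}

\begin{proof}
As $e\in W^{1,1}$, integration by parts gives, for $X\in C_c^1(B_2;\R^d)$,
\[
\Big|\int\big(e\divv X-a^{ij}\pa_iX^l\,\pa_jv\cdot\pa_lv-X^l\pa_lv\cdot f\big)\Big|\le C\int|X|\,e .
\]
The right side accounts for the derivatives of $a$ and $\rho$. Fix $x\in B_{7/4}$ and put $|w|_x^2=a(x)^{-1}w\cdot w$. Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Nr<1/4$ put
\[
I(r)=\int\zeta(|y-x|_x/r)\,e(y)\,dy,\qquad\text{so that}\quad\fm(B_{r/N}(x))\le I(r)\le\fm(B_{Nr}(x)).
\]
Take $X(y)=\zeta(|y-x|_x/r)(y-x)$. Then $\int e\divv X=d\cdot I(r)-rI'(r)$. On $B_{Nr}(x)$,
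\[
a^{ij}\pa_iX^l\,\pa_jv\cdot\pa_lv\le2\zeta e+\frac{\zeta'}{r|y-x|_x}\,|(y-x)^l\pa_lv|^2+Cre\le2\zeta e+Cre .
\]
Thus $(d-2)I-rI'\le Cr\,\nu(B_{Nr}(x))$, that is,
\begin{equation}\label{mono}
-\big(r^{2-d}I(r)\big)'\le Cr^{2-d}\nu(B_{Nr}(x)).
\end{equation}

Now let $x\in\cB$, and let $s_0$ be a radius as in the definition of $\cB$. Let
\[
\Xi=\max_{r\ge s_0}r^{2-d}\fm(B_r(x))>\kappa^4 .
\]
By \eqref{large} the maximum is attained at some $s<\kappa$. The function $r^{2-d}I(r)$ is at least $N^{2-d}\Xi$ at $r=Ns$. At $r=2N\kappa$ it is at most $(2N)^{2-d}\kappa^4\le\frac12N^{2-d}\Xi$. Integrating \eqref{mono} between these radii, we find $r_x\ge s_0$ with
$\Xi\le C\kappa\,r_x^{2-d}\nu(B_{r_x}(x))$.
Therefore
\[
\fm(B_{5r_x}(x))\le\Xi\,(5r_x)^{d-2}\le C\kappa\,\nu(B_{r_x}(x)).
\]
By Vitali's lemma there is a disjoint family of the balls $B_{r_x}(x)$ whose fivefold enlargements cover $\cB$. Summing over this family proves the lemma.
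\end{proof}

Fix cut-off functions $\phi\in C_c^\infty(B_{3/2})$ and $\psi\in C_c^\infty(B_{7/4})$ with values in $[0,1]$, such that $\phi=1$ on $B_1$ and $\psi=1$ on $B_{3/2}$. Put
\[
w=1-|v|^2,\qquad J^i=a^{ij}v\times\pa_jv,\qquad V=\phi(v-\bar v),\qquad\hat v=\psi(v-\bar v).
\]
Writing $e=we+|v|^2e$ and using Lagrange's identity, we get
\begin{equation}\label{split}
e=\tfrac12J^i\cdot(v\times\pa_iv)+we+\tfrac18\big(a^{ij}\pa_iw\,\pa_jw+2\rho\eps^{-2}w^2|v|^2\big).
\end{equation}
We estimate the three terms in turn.

\begin{lemma}\label{tang}
$\int\phi\,J^i\cdot(v\times\pa_iv)\le C(\kappa\cN+\cN^{1/2}Y)$.
\end{lemma}

\begin{proof}
Since $a$ is symmetric, $\pa_iJ^i=v\times f$. So $J$ and $\divv J$ have $L^2$ norms at most $C\cN^{1/2}$. With $\hat J=\psi J$, the integral equals
\[
\int\phi J^i\cdot\big(\bar v\times\pa_i(v-\bar v)\big)+\int\hat J^i\cdot(V\times\pa_i\hat v).
\]
Integration by parts bounds the first term by $C\cN^{1/2}Y$.

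For $x\in\R^d\setminus\cB$ and every $r>0$,
\[
r^{2-d}\int_{B_r(x)}|\nabla V|^2\le Cr^{2-d}\fm(B_r(x)\cap B_{3/2})+C\min(r^2,r^{2-d}\cN)\le C\kappa^2 .
\]
Here we used \eqref{large}; if $x\notin B_{7/4}$, the intersection is empty unless $r\ge1/4\ge\kappa$. By the Poincar\'e inequality and Lemma \ref{trunc}, there is $\tilde V$, equal to $V$ outside $\cB$, with
\[
|\tilde V|\le2,\qquad\|\tilde V\|_{BMO}\le C\kappa,\qquad\|\tilde V\|_{L^d}\le\|V\|_{L^d}\le C\cN^{1/d}\le C\kappa .
\]
Replacing $V$ by $\tilde V$ in the second term costs at most
\[
C\int_\cB|\nabla v|\big(|\nabla v|+|v-\bar v|\big)\le C(\kappa\cN+\cN^{1/2}Y),
\]
by Lemma \ref{bad}.

Let $\hat J=J_0+J_1$ be the Helmholtz decomposition on $\R^d$, with $\divv J_0=0$. Then $\|J_0\|_{L^2}\le C\cN^{1/2}$ and
\[
\|J_1\|_{L^{2d/(d-2)}}\le C\|\nabla J_1\|_{L^2}=C\|\divv\hat J\|_{L^2}\le C\cN^{1/2}.
\]
Using (A1) for $J_0$ and H\"older's inequality for $J_1$, we conclude that
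\[
\Big|\int\hat J^i\cdot(\tilde V\times\pa_i\hat v)\Big|\le C\big(\|\tilde V\|_{BMO}+\|\tilde V\|_{L^d}\big)\cN\le C\kappa\cN.\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
$\int\phi\,we\le C\kappa\cN$.
\end{lemma}

\begin{proof}
We have $0\le w\le1$, $\|w\|_{L^2}\le C\eps\cN^{1/2}$ and $\|\nabla w\|_{L^2}\le C\cN^{1/2}$. Hence $\pa_i(a^{ij}\pa_jv)=f-\rho\eps^{-2}wv$ has $L^2$ norm at most $C\eps^{-1}\cN^{1/2}$. The Gagliardo-Nirenberg inequality and the elliptic $W^{2,2}$ estimate give
\[
\|\nabla\hat v\|_{L^4}^2\le C\|\hat v\|_{L^\infty}\|\nabla^2\hat v\|_{L^2}\le C\eps^{-1}\cN^{1/2}.
\]
Since $w^2\le w$, it follows that $\|e\|_{L^2(B_{3/2})}\le C\eps^{-1}\cN^{1/2}$.

Let $w^*(x)$ be the mean of $w$ over $B_{\kappa\eps}(x)$. Then $\|w-w^*\|_{L^2(B_{3/2})}\le C\kappa\eps\cN^{1/2}$, so $\int\phi|w-w^*|e\le C\kappa\cN$. For $x\in B_{3/2}\setminus\cB$,
\[
w^*(x)^2\le C\eps^2(\kappa\eps)^{-d}\fm(B_{\kappa\eps}(x))\le C\eps^2(\kappa\eps)^{-2}\kappa^4=C\kappa^2 .
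\]
Thus $\int\phi w^*e\le C\kappa\cN+\fm(\cB)$, and Lemma \ref{bad} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
The function $w$ satisfies
\[
-\pa_i(a^{ij}\pa_jw)+2\rho\eps^{-2}w|v|^2=2a^{ij}\pa_iv\cdot\pa_jv+2v\cdot f .
\]
Testing with $\phi w$ and using $\|w\|_{L^2}\le C\eps\cN^{1/2}$ gives
\[
\int\phi\big(a^{ij}\pa_iw\,\pa_jw+2\rho\eps^{-2}w^2|v|^2\big)\le4\int\phi\,we+C\eps\cN .
\]
Now multiply \eqref{split} by $\phi$, integrate, and apply Lemmas \ref{tang} and \ref{norm}.
\end{proof}

\section{Decay of the energy and the proof of the theorem}

We return to the setting of Section 4.3.

\begin{lemma}
If $P_{\Lambda r}(z)$ is admissible, $z=(t,y)$, then
\begin{equation}\label{cacc}
\Theta(z,r)\le C\Psi(z,\Lambda r)^{1+\frac1{d+3}}+C\Psi(z,\Lambda r)^{1/2}\Big(\fint_{P_{2r}(z)}|u-u_{B_{2r}(y)}|^2\Big)^{1/2},
\end{equation}
where $u_{B_{2r}(y)}$ is the spatial mean, a function of time.
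\end{lemma}

\begin{proof}
For large $n$ and a.e.\ $s\in I=(t-r^2,t+r^2)$, apply Theorem \ref{slice} to $v=u_n(s,y+r\,\cdot)$, with parameter $\eps/r$. The rescaled coefficients satisfy \eqref{coef}. The quantities in the theorem are
\[
X(s)=r^{2-d}\int_{B_r(y)}e_n(s),\qquad\cN(s)=r^{2-d}\int_{B_{2r}(y)}\big(e_n(s)+r^2|f_n(s)|^2\big),
\]
and $Y(s)^2=r^{-d}\int_{B_{2r}(y)}|u_n(s)-u_n(s)_{B_{2r}(y)}|^2$. Let $A_n$ be the expression under the upper limit in \eqref{p2}. Then $X\le A_n$ on $I$, and $r^{-2}\int_I\cN\le2A_n$. Since
\[
\min\big(A_n,\cN^{\frac{d+3}{d+2}}\big)\le A_n^{\frac1{d+3}}\cN,
\]
inequality \eqref{key} gives
\[
X\le C\big(A_n^{\frac1{d+3}}+\eps/r\big)\cN+C\cN^{1/2}Y .
\]
Integrate over $I$, divide by $r^2$, apply the Cauchy-Schwarz inequality and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{decay}
For each $\alpha\in(0,1)$ there are $\theta,\eta\in(0,1)$, independent of $\omega$, $T$, $\beta$ and $\delta'$, with the following property. If $P_r(z)$ is admissible and
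\[
r\le\eta,\qquad\Theta(z,r)\le\eta,\qquad Kr^{2\beta}\le\eta\,\Theta(z,r),
\]
then $\Theta(z,\theta r)\le\theta^{2\alpha}\Theta(z,r)$.
\end{lemma}

\begin{proof}
The value of $\theta$ is fixed below. Suppose that the claim fails for a sequence $\eta_j\to0$, where $\omega$, $T$, $\beta$, $\delta'$ and the chart may vary with $j$. Rescale the cylinders to $P_1=P_1(0)$. Denote the rescaled objects by $u^{(j)}$, $Z^{(j)}$, $\Theta_j(s)$ and $\Psi_j(s)$, where the value of $Z$ at the central time has been subtracted. Then $0<m_j:=\Theta_j(1)\to0$, and $\Psi_j(s)=\Theta_j(s)+o(m_j)$ for $s\le1$.

Let $P'=P_{1/\Lambda}$, let $c_j$ be the mean of $u^{(j)}$ over $P'$, and put $v_j=m_j^{-1/2}(u^{(j)}-c_j)$. By \eqref{mu} and \eqref{p3}, the functions
\[
v_j,\qquad\nabla v_j,\qquad\pa_t\big(v_j-m_j^{-1/2}Z^{(j)}\big)
\]
are bounded by $C$ in $L^2(P')$. By \eqref{p1}, $m_j^{-1/2}Z^{(j)}\to0$ in $L^2(P')$. The Kolmogorov-Riesz criterion gives a subsequence with $v_j\to v$ in $L^2_{\rm loc}(P')$ and $\nabla v_j\rightharpoonup\nabla v$. We may assume that $u^{(j)}$ converges in $L^2(P')$ to a constant unit vector $c_*$, and that the rescaled coefficients converge uniformly to constants $a_*,\rho_*$.

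Divide \eqref{eq} by $m_j^{1/2}$. The quadratic term is then $O(m_j^{1/2})$ in $L^1$, so
\[
\rho_*\pa_tv=a_*^{il}\,\sM(c_*)\,\pa_i\pa_lv\qquad\text{in }P'.
\]
By (A2), $|\nabla v|\le C$ on $P_{1/(2\Lambda)}$.

Put $x(s)=s^{-2}\limsup_j\Theta_j(s)/m_j$, so that $x(s)\le s^{-d-2}$ for $s\le1$. Divide \eqref{cacc} by $m_j$ and let $j\to\infty$. The superlinear term disappears, and we obtain
\[
x(s)\le C_0\,x(\Lambda s)^{1/2}\qquad\text{for }s\le1/(4\Lambda).
\]
By induction, $x\le C_1:=\max(C_0^2,(4\Lambda)^{d+2})$ on $(0,1]$. The constant $C_1$ depends neither on $\theta$ nor on the sequence. Choosing $\theta$ with $C_1\theta^2<\theta^{2\alpha}$ gives a contradiction.
\end{proof}

\subsection{Proof of parts (b) and (c)}

Let $0<\alpha<\beta<\alpha_0$. Choose $r_1\le\min(r_0,\eta)$ such that $\theta^{-d}\eta^{-1}Kr_1^{2\beta}\le\theta^{2\alpha}\eta$. Suppose that $P_r(z)$ is admissible, $r\le r_1$ and $\Theta(z,r)\le\eta$. Whether or not the last hypothesis of Lemma \ref{decay} holds,
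\[
\Theta(z,\theta r)\le\max\big(\theta^{2\alpha}\Theta(z,r),\ \theta^{-d}\eta^{-1}Kr^{2\beta}\big).
\]
By induction, $\Theta(z,\theta^kr)\le\eta\,\theta^{2\alpha k}$ for all $k$. Consequently, if $P_{2r}(z)$ is admissible, $r\le r_1$ and $\Theta(z,2r)\le2^{-d}\eta$, then
\begin{equation}\label{morrey}
\Theta(z',s)\le C_\alpha(s/r)^{2\alpha}\qquad\text{for all }z'\in P_r(z),\ s\le r .
\end{equation}

In each chart let
\[
S=\{z\in(0,\infty)\times U:\ \liminf_{r\to0}\Theta(z,r)>0\}.
\]
By \eqref{morrey} the complement of $S$ is open, and on it $\Theta(z,s)=O(s^{2\alpha})$ locally uniformly, for every $\alpha<\alpha_0$. By \eqref{p3} and (A3), $u$ belongs to $C^\alpha_{\rm par}$ there. Let $\mathcal R$ be the union over all charts of the images of these complements. It is relatively open, and (b) holds. Its complement $\Sigma$ is covered by the images of the sets $S$. The charts are Lipschitz, so it suffices to estimate $S$.

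Fix $\alpha=\alpha_0/2$, so that $\eta$ is a fixed deterministic number. By \eqref{morrey},
\begin{equation}\label{lower}
\mu(P_r(z))\ge2^{-d}\eta\,r^d\qquad\text{if $z\in S$, $r\le r_1$ and $P_r(z)$ is admissible.}
\end{equation}
Vitali's lemma and outer regularity give $\cP^d(S')\le C\mu(S')$ for every Borel set $S'\subset S$. In particular $S$ is Lebesgue null. By \eqref{mu},
\[
\cP^d(S)\le C\mu(S)=C\mu'(S)\le C\cD .
\]
In view of \eqref{defect}, the first claim in (c) follows by choosing $\delta'$ small.

Next let $0<t<T$ and let $F$ be a compact subset of the section $S_t$. For small $r$, take a maximal $2r$-separated subset of $F$, with $N_r$ points. By \eqref{lower} and \eqref{strip}, $N_rr^d\le C(\omega,T)r^2$. Hence $\mathcal H^{d-2}(F)\le C(\omega,T)$, uniformly in $t$ and $F$. This proves (c).

\subsection{End of proof of Theorem \ref{main}}

Let $p>d$, so that $\alpha_0=1$. We remove the noise by a rotation, as in \cite{GLT}, and then use a Campanato comparison, as in \cite{GS}. Let $G_k(x)w=w\times h_k(x)$, and let $R(t,x)\in SO(3)$ solve
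\[
dR=\sum_kG_kR\circ dW_k,\qquad R(0)=I .
\]
For $R'=R(\cdot,x)-R(\cdot,x')$ and $s,t\le T$, the BDG and Gronwall inequalities give
\[
\|R'(t)-R'(s)\|_{L^q(\Omega)}\le C_{q,T}\,|h(x)-h(x')|\,|t-s|^{1/2}.
\]
The same bound without the middle factor holds for $R$. For $q\ge p$, difference quotients and Minkowski's inequality yield $\E\|R(t)-R(s)\|_{W^{1,p}}^q\le C_{q,T}|t-s|^{q/2}$. So almost surely $R\in C^\sigma([0,T];W^{1,p})$ for all $\sigma<\frac12$ and all $T$. The It\^o product rule, applied for a.e.\ $x$, gives $\pa_t(R^{\mathsf T}u)=R^{\mathsf T}b$.

\begin{proof}[Proof of (d)]
Work in a chart. Take $\alpha<1$ so close to $1$ that $\gamma=\min(2\alpha-1,\alpha-d/p)>0$. Let $z_*=(t_*,y_*)$ range over a compact set disjoint from $S$, and let $P_r=P_r(z_*)$ with $r$ small. Constants may now depend on $\omega$, $\alpha$ and this compact set.

Put $Q(t)=R(t_*)R(t)^{\mathsf T}$ and $m=Qu$. As $W^{1,p}$ is an algebra, $\|Q(t)-I\|_{W^{1,p}}\le Cr^\alpha$ for $|t-t_*|<r^2$. Let
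\[
\mathcal L=\pa_t-\rho(y_*)^{-1}a^{ij}(y_*)\,\sM(u(z_*))\,\pa_i\pa_j .
\]
From $\pa_tm=Qb$, \eqref{eq} and (b) we get $\mathcal Lm=\divv F+G$ in $P_r$, where
\[
|F|+|\nabla m-\nabla u|\le C\big(r^\alpha|\nabla u|+|\nabla Q|\big),\qquad|G|\le C\big(1+|\nabla u|^2+|\nabla Q|^2\big).
\]
Extend $F$ and $G$ by zero. By \eqref{morrey} and H\"older's inequality, for all $z$ and $s\le r$,
\[
\int_{P_r}\big(|F|^2+|\nabla m-\nabla u|^2\big)\le Cr^{d+2+2\gamma},\qquad
s^{-d}\int_{P_s(z)}|G|\le C\big(s^{2\alpha}+r^{2\alpha}s^{2-2d/p}\big).
\]

Solve $\mathcal Lw_1=\divv F$ and $\mathcal Lw_2=G$ on $\R^d$, with zero data at time $t_*-r^2$. The energy estimate gives $\|\nabla w_1\|_{L^2}\le C\|F\|_{L^2}$. The kernel bound in (A2), summed over dyadic cylinders, gives $|w_2|\le Cr^{2\alpha}$. Therefore
\[
\int|\nabla w_2|^2\le Cr^{2\alpha}\int|G|\le Cr^{d+4\alpha};
\]
this energy estimate is justified by first truncating $G$. Thus $v=m-w_1-w_2$ solves $\mathcal Lv=0$ in $P_r$, and $\int_{P_r}|\nabla u-\nabla v|^2\le Cr^{d+2+2\gamma}$. Applying (A2) to $\nabla v$, we find for $s\le r$
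\[
\int_{P_s}|\nabla u-(\nabla u)_{P_s}|^2\le C\Big(\frac sr\Big)^{d+4}\int_{P_r}|\nabla u-(\nabla u)_{P_r}|^2+Cr^{d+2+2\gamma}.
\]
By (A3), $\nabla u\in C^\gamma_{\rm par}$ off $S$. As $\alpha\to1$ we have $\gamma\to1-d/p$. In a boundary chart $u$ is even in $y_d$, so $\pa_du=0$ on $\{y_d=0\}\setminus S$. This is the Neumann condition.
\end{proof}

\begin{proof}[Proof of (e)]
By (d), $\Delta u=H-|\nabla u|^2u$ is locally square integrable on $\mathcal R$, and hence so is $\nabla^2u$. If $h$ is smooth in $D$, then $R$ is smooth in $x$ and all its spatial derivatives are locally H\"older continuous in $(t,x)$; see \cite{Ku}. In the interior part of $\mathcal R$, the function $m=R^{\mathsf T}u$ is a strong solution of
\[
\pa_tm-\sM(m)\Delta m=\mathsf P(t,x,m,\nabla m).
\]
Here $\mathsf P$ is a polynomial in $m$, $\nabla m$, $R$, $\nabla R$ and $\nabla^2R$. The coefficients and the right side are H\"older continuous. By (A5), so is $\nabla^2m$. Repeated use of (A5) on spatial difference quotients gives all spatial derivatives. If $h=0$, then $m=u$ and $\mathsf P=\lambda_2|\nabla u|^2u$, and the Neumann condition holds by (d). Iterating (A5), now up to the boundary, gives $u\in C^\infty(\mathcal R)$.
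\end{proof}

\appendix
\section{}

We use the following known results.

\smallskip\noindent\textbf{(A1)} \cite{CLMS,FS}. If $B\in L^2(\R^d;\R^d)$, $\divv B=0$, $w\in W^{1,2}(\R^d)$ and $g\in L^\infty(\R^d)$, then
$|\int g\,B\cdot\nabla w|\le C\|g\|_{BMO}\|B\|_{L^2}\|\nabla w\|_{L^2}$.

\smallskip\noindent\textbf{(A2)} \cite{Ca,GS,So}. Let $(g^{ij})$ be a constant symmetric positive matrix and let $|c|=1$. The system $\mathcal L=\pa_t-g^{ij}\sM(c)\pa_i\pa_j$ is strongly parabolic, since $g^{ij}\sM(c)w_j\cdot w_i=\lambda_2g^{ij}w_i\cdot w_j$. If $V\in L^2(P_r)$ and $\mathcal LV=0$, then $V$ is smooth and, for $s\le r$,
\[
\sup_{P_{r/2}}|V|^2\le C\fint_{P_r}|V|^2,\qquad\int_{P_s}|V-V_{P_s}|^2\le C\Big(\frac sr\Big)^{d+4}\int_{P_r}|V-V_{P_r}|^2 .
\]
The fundamental solution is bounded by $C(|y|+\sqrt t)^{-d}$. The constants depend only on $d$, $\lambda_1$, $\lambda_2$ and the ellipticity bounds of $g$.

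\smallskip\noindent\textbf{(A3)} \cite{Ca}. Let $0<\gamma<1$. If $\int_{P_s(z)}|V-V_{P_s(z)}|^2=O(s^{d+2+2\gamma})$ locally uniformly in $z$, then $V\in C^\gamma_{\rm par}$. If $X\ge0$ is non-decreasing and $X(s)\le C(s/r)^{d+4}X(r)+Cr^{d+2+2\gamma}$ for $s\le r\le\bar r$, then $X(s)\le C's^{d+2+2\gamma}$, where $C'$ depends only on $C$, $d$, $\gamma$, $\bar r$ and a bound for $X(\bar r)$.

\smallskip\noindent\textbf{(A4)} If $M$ is a continuous local martingale with $M_0=0$, then for $\ell,x>0$
\[
\mathbb P\Big(\sup_t\big(M_t-\langle M\rangle_t/(2\ell)\big)>\ell x\Big)\le e^{-x}.
\]
This is the maximal inequality for the exponential supermartingale of $M/\ell$.

\smallskip\noindent\textbf{(A5)} \cite{So}. Let $\pa_tV-\mathsf B\Delta V=F$, where $V$, $\pa_tV$ and $\nabla^2V$ are locally square integrable and the matrix $\mathsf B$ has uniformly positive symmetric part. If $\mathsf B$ and $F$ belong locally to the parabolic H\"older class of order $k+\gamma$, with $k\ge0$ an integer and $0<\gamma<1$, then $V$ belongs locally to the class of order $k+2+\gamma$, with the corresponding estimate. This also holds up to a smooth lateral boundary on which $\pa V/\pa\mathbf n=0$.

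\section{}

The following is a variant of the Calder\'on-Zygmund decomposition.

\begin{lemma}\label{trunc}
Let $\cB\subset\R^d$ be bounded and open, and let $V\in L^\infty(\R^d;\R^3)$. Suppose that $\fint_B|V-V_B|\le\kappa$ for every ball $B$ centred outside $\cB$. Then there is $\tilde V$, equal to $V$ outside $\cB$, with $\|\tilde V\|_{BMO}\le C(d)\kappa$ and $\|\tilde V\|_{L^q}\le\|V\|_{L^q}$ for $1\le q\le\infty$.
\end{lemma}

\begin{proof}
Decompose $\cB$ into Whitney cubes $Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,\cB^c)\le4\operatorname{diam}Q$, and put $\tilde V=V_Q$ on $Q$. The $L^q$ bounds follow from Jensen's inequality.

Given $B=B_r(x)$, let $x^*$ be a point of $\cB^c$ nearest to $x$, and let $\ell=|x-x^*|$. The ball $B$ and all the cubes meeting it lie in $B^*=B_{3(\ell+r)}(x^*)$. If $\ell\le2r$, then
\[
\int_B|\tilde V-V_{B^*}|\le\int_{B^*}|V-V_{B^*}|\le C\kappa|B| .
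\]
If $\ell>2r$, then $B\subset\cB$ and every cube meeting $B$ has diameter at least $\ell/10$. For such a cube $|V_Q-V_{B^*}|\le\kappa|B^*|/|Q|\le C\kappa$. Hence $|\tilde V-V_{B^*}|\le C\kappa$ on $B$.
\end{proof}

\end{document}
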